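# The full spectrum and the spectral radius of the Neumann–Poincaré operator on self-similar chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruiz recently found the essential spectrum of the Neumann–Poincaré operator on the mean-zero subspace of $W^{s,p}(\Gamma)$, where $\Gamma$ bounds a self-similar chain of smooth domains in $\mathbb R^d$, $d=2,3$. We determine the whole spectrum and the index, with and without the mean-zero condition, for every $(s,p)$ for which the operator is bounded. We then enclose the spectrum in an ellipse depending only on $d$ and $\alpha=(d-1)/p-s$. In the plane the supremum of the spectral radii of all chains is exactly $1/(2\sin(\pi\alpha/2))$, which is $1/\sqrt2$ on $L^2$. In three dimensions the supremum equals $1/2$ near the energy exponent but exceeds $1/2$ on $L^2$. Finally, we reduce the error in the eigenvalue count for $N$ components from $o(N)$ to the optimal $O(1)$.

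## 1. Introduction

### 1.1 Problem formulation

**Chains.** Let $d\in\{2,3\}$ and $0<r<1$. Let $\Omega_0\subset\mathbb R^d$ be a bounded connected domain with smooth boundary $\Gamma_0$, such that $0\notin\overline{\Omega_0}$ and the sets $r^j\overline{\Omega_0}$ are pairwise disjoint. Put $\Gamma_j=r^j\Gamma_0$, $\Gamma=\bigcup_{j\ge0}\Gamma_j$ and $\Gamma^{(N)}=\bigcup_{0\le j<N}\Gamma_j$.

**The operator.** With $G$ the fundamental solution of $\Delta G=\delta$, set
$$K^*_\Gamma\varphi(x)=\int_\Gamma \nu_x\cdot\nabla G(x-y)\,\varphi(y)\,d\sigma(y).$$
Its transpose $K_\Gamma$ is the double layer operator.

**Functional setting.** Let $1<p<\infty$ and $|s|<1$. The space $W^{s,p}(\Gamma)$ is $L^p(\Gamma)$ for $s=0$ and carries the Gagliardo norm for $s>0$. For $s<0$, both the space and $K_\Gamma^*$ are defined by duality. The subspace $W_0^{s,p}(\Gamma)$ consists of the densities with zero integral over every $\Gamma_j$, and $\widetilde K^*_\Gamma$ is the restriction of $K^*_\Gamma$ to it. Throughout,
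$$\alpha=\frac{d-1}{p}-s\in(-1,d).$$
The energy space $H_0^{-1/2}(\Gamma)$ has $\alpha=d/2$.

**Main problem.** We seek $\sigma(K^*_\Gamma)$ and $\sigma(\widetilde K^*_\Gamma)$, and we ask how large these sets can be.

### 1.2 Background and motivation

Ruiz [13] represented $\widetilde K^*_\Gamma$ as a block-Toeplitz operator with a compact-valued symbol $\kappa$. For $0<\alpha<d$ he proved that its essential spectrum is
$$\Sigma_\alpha:=\bigcup_{|z|=r^\alpha}\sigma(\kappa(z)),$$
and he expressed the index through sufficiently fine discretisations of the symbol. He described the entire spectrum in the energy space and proved a Szegő theorem for $\Gamma^{(N)}$. In [13] the passage to the full space rests on an unproved decomposition, and the spectral radius is left as a question.

For cones and polyhedra, Mellin methods give related descriptions of the spectrum by curves and the regions they enclose [9, 10]. On Lipschitz boundaries, Kenig conjectured that the essential spectral radius on $L^2$ is less than $1/2$. The locally dilation-invariant case was studied in [2], and Colbrook and Sadeghi [4] have now disproved the conjecture. Chains are not Lipschitz, so our results neither imply theirs nor follow from them.

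### 1.3 Our approach and contributions

Let $I_\alpha$ be the closed interval with endpoints $\alpha$ and $d-\alpha$. Let $\sigma_{\rm en}$ be the spectrum of $\widetilde K_\Gamma^*$ in the energy space.

**Main result 1: the whole spectrum.** On either space, the operator is bounded exactly when $\alpha>0$. In that case
$$\sigma(\widetilde K^*_\Gamma)=\sigma_{\rm en}\cup\bigcup_{\beta\in I_\alpha}\Sigma_\beta,\qquad \sigma(K^*_\Gamma)=\sigma(\widetilde K^*_\Gamma)\cup\{\tfrac12\}.$$
A reflection symmetry of the symbol shows that winding numbers never cancel. See Theorems 2 and 5.

**Main result 2: the spectral radius.** The spectra of all chains lie in an explicit ellipse with foci $\pm\frac12$. In the plane its major axis is optimal for every $\alpha$. In three dimensions the radius is $1/2$ for $|\alpha-\frac32|\le2^{-3/2}$, and this fails for some chains on $L^2$. See Theorem 6. The planar bound adapts the energy argument of Piccinini and Spagnolo [12] to complex contrasts. The three-dimensional counterexample starts from a recent construction of Guerra [8].

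**Main result 3: finite chains.** Under the hypothesis of the counting formula in [13], its error is bounded independently of $N$. See Theorem 9. For banded Hermitian Toeplitz matrices such a bound is known [15]. Our symbol has infinite bandwidth and infinite-dimensional blocks, so a finite-rank comparison is not available.

### 1.4 Outline of the paper

Section 2 recalls what we use from [13]. Section 3 treats boundedness, and Sections 4–6 prove the three main results. Other quoted results are stated in the Appendix as (A1)–(A5).

### 1.5 Notation and conventions

We write $X=W_0^{s,p}(\Gamma_0)$, $H=H_0^{-1/2}(\Gamma_0)$ and $\varphi_j=\varphi(r^j\,\cdot)|_{\Gamma_0}$. The space $\ell^p_\alpha(X)$ has norm $\big(\sum_{j\ge0}r^{jp\alpha}\|u_j\|_X^p\big)^{1/p}$. The projection $P_0$ subtracts the mean on each $\Gamma_j$. The essential spectrum is the set where Fredholmness fails, and $\mathfrak S_3$ is the Schatten class.

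## 2. Preliminaries: the block-Toeplitz representation

The following facts come from [13, §§4–7].

**(P1)** $P_0$ is bounded on $W^{s,p}(\Gamma)$. The map $\varphi\mapsto(\varphi_j)$ is an isomorphism of $W^{s,p}_0(\Gamma)$ onto $\ell^p_\alpha(X)$.

**(P2)** In these coordinates $\widetilde K_\Gamma^*$ is the matrix $T=(\widetilde K^*_{j-l})_{j,l\ge0}$, where
$$\widetilde K_m^*\psi(x)=\int_{\Gamma_0}\nu_x\cdot(\nabla G)(r^mx-y)\,\psi(y)\,d\sigma(y).$$
The block $\widetilde K^*_0$ and its transpose gain one derivative. The other blocks have smooth kernels. Every $C^n$ norm of these kernels is $O(1)$ for $m>0$ and, after removing a term that annihilates mean-zero densities, $O(r^{|m|d})$ for $m<0$. The same bounds hold for the norms in $\mathfrak S_3(H)$. Hence
$$\kappa(z)=\sum_{m\in\mathbb Z}z^m\widetilde K^*_m$$
is holomorphic for $r^d<|z|<1$. Its non-zero eigenvalues do not depend on $X$, and their eigenvectors are smooth.

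**(P3)** For $0<\alpha<d$, the operator $\widetilde K^*_\Gamma$ is bounded and has essential spectrum $\Sigma_\alpha\ni0$. The set $\sigma_{\rm en}$ is real.

**(P4)** Put $q=r^{d/2}$, $\kappa_m=q^m\widetilde K_m^*$ and $\hat\kappa(\theta)=\kappa(qe^{i\theta})$. Identify $H$ with its dual. The single layer operator supplies a symbol $\tau(\theta)=\sum t_me^{im\theta}$ with the following properties.

- $\|t_m\|+\|\kappa_m\|\le Cq^{|m|}$, and $t_m$ is compact for $m\ne0$.
- $\tau(\theta)$ and the $N\times N$ sections $T_N(\tau)$ are self-adjoint and lie between two fixed positive constants.
- $\tau(\theta)\hat\kappa(\theta)$ and $T_N(\tau)T_N(\hat\kappa)$ are self-adjoint.
- $T_N(\hat\kappa)$ represents $\widetilde K^*_{\Gamma^{(N)}}$.

Each finite chain has spectrum in $[-\frac12,\frac12]$, so (P4) gives $\|T_N(\hat\kappa)^n\|\le C2^{-n}$. Taking strong limits yields $\Sigma_{d/2}\subset\sigma_{\rm en}\subset[-\frac12,\frac12]$.

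## 3. Layer potentials on the full space

**Lemma 1.** Let $0<s<1$, with $\alpha$ of either sign. If $f$ equals a constant $c_j$ on each $\Gamma_j$, then
$$\|f\|_{W^{s,p}(\Gamma)}\asymp|c_0|+\|(c_{j+1}-c_j)_j\|_{\ell^p_\alpha}.$$

*Proof.* For $j<l$, points of $\Gamma_j$ and $\Gamma_l$ are at distance $\asymp r^j$. Therefore
$$\|f\|^p\asymp\sum_l r^{l(d-1)}|c_l|^p+\sum_{j<l}D_{jl}^p,\qquad D_{jl}=r^{l(d-1)/p-js}|c_l-c_j|.$$
The term $|c_0|^p$ and the terms $D_{j,j+1}^p$ give the lower bound. With $b_i=r^{i\alpha}|c_{i+1}-c_i|$, we have
$$D_{jl}\le\sum_{j\le i<l}r^{(l-i)(d-1)/p}\,r^{(i-j)s}\,b_i .$$
The coefficients have bounded sums over $i$ and over $(j,l)$. Schur's test gives $\sum D_{jl}^p\lesssim\sum b_i^p$. Finally, $r^{l(d-1)/p}|c_l|\le r^{l(d-1)/p}|c_0|+D_{0l}$. ∎

**Theorem 2 (Boundedness).** If $\alpha>0$, then $K^*_\Gamma$ is bounded on $W^{s,p}(\Gamma)$, and $K^*_\Gamma-\frac12$ maps this space into $W^{s,p}_0(\Gamma)$. If $\alpha\le0$, then for every chain there is a smooth mean-zero $\psi$ supported on $\Gamma_0$ with $K_\Gamma^*\psi\notin W^{s,p}(\Gamma)$.

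*Proof.* **Case $s\ge0$, $\alpha>0$.** Summing differences shows that the right side in Lemma 1 is equivalent to $\|(c_j)\|_{\ell^p_\alpha}$. Together with (P1), this identifies $W^{s,p}(\Gamma)$ with $\ell^p_\alpha(W^{s,p}(\Gamma_0))$. For $s=0$ the identification is immediate.

Without the mean-zero condition, the blocks have norm $O(1)$ for $m\ge0$ and $O(r^{|m|(d-1)})$ for $m<0$. Since $0<\alpha<d-1$, Young's inequality gives boundedness.

**Case $s<0$.** We bound $K_\Gamma$ on $W^{-s,p'}(\Gamma)$, whose scaling exponent is $\beta=d-1-\alpha\in(-1,d-1)$. On componentwise constants, $K_\Gamma$ acts as $\frac12$. The operator $P_0K_\Gamma P_0$ is bounded by duality and (P3). It remains to estimate the means $c_j$ of $K_\Gamma f$ for $f\in W_0^{-s,p'}(\Gamma)$.

Let $\mathcal D$ be the double layer potential of $\Gamma_0$, with its direct value on $\Gamma_0$. Let $L_m(g)$ be the mean of $\mathcal Dg(r^m\cdot)$ over $\Gamma_0$. Then $c_j=\sum_lL_{j-l}(f_l)$, and
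$$L_m(g)=\mathcal Dg(0)+O(r^m\|g\|)\quad(m\ge0),\qquad L_m(g)=O(r^{|m|(d-1)}\|g\|)\quad(m<0).$$
Since $-1<\beta<d-1$, it follows that $\sum_mr^{m\beta}\|L_{m+1}-L_m\|<\infty$ and $|c_0|\lesssim\|f\|$. Young's inequality, (P1) and Lemma 1 give the required bound.

In both cases, $K^*_\Gamma-\frac12$ has mean-zero range because $K_\Gamma\chi_{\Gamma_j}=\frac12\chi_{\Gamma_j}$.

**Case $\alpha\le0$.** The map $y\mapsto\nabla G(-y)$ is not constant on $\Gamma_0$. We can therefore choose $\psi$ with $e:=\int\nabla G(-y)\psi(y)\,d\sigma\ne0$. The components $(K_\Gamma^*\psi)_j$ have mean zero and converge to $e\cdot\nu\not\equiv0$. Such a sequence is not in $\ell^p_\alpha(X)$, so (P1) finishes the proof. ∎

## 4. The spectrum for the infinite chain (main result 1)

For $\lambda\ne0$, define the regularised determinant (A1) on $H$:
$$\Delta_\lambda(z)={\det}_3\big(I-\lambda^{-1}\kappa(z)\big),\qquad r^d<|z|<1.$$
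It is holomorphic in both variables. It vanishes somewhere on $|z|=r^\beta$ exactly when $\lambda\in\Sigma_\beta$. For $\lambda\notin\Sigma_\alpha$, let $n_\alpha(\lambda)$ be half the number of its zeros, with multiplicity, in the annulus $\log_r|z|\in I_\alpha$.

**Lemma 3 (Reflection and index).** We have $\Delta_\lambda(r^d/z)=\Delta_\lambda(z)$, and hence $\Sigma_\beta=\Sigma_{d-\beta}$. If $\alpha>0$ and $\lambda\notin\Sigma_\alpha$, then
$$\operatorname{ind}(\lambda-\widetilde K^*_\Gamma)=\operatorname{sgn}(\alpha-\tfrac d2)\,n_\alpha(\lambda).\tag{1}$$

*Proof.* Take $\lambda$ real and $|z|=r^{d/2}$. The eigenvalues of $\kappa(z)$ are real, so $\Delta_\lambda(z)$ is real. The blocks have real kernels, so $\Delta_\lambda(\bar z)=\overline{\Delta_\lambda(z)}$. Since $\bar z=r^d/z$, the identity holds for these $(\lambda,z)$. Analytic continuation extends it to all $(\lambda,z)$.

Let $w(\beta)$ be the winding number of $\Delta_\lambda$ on $|z|=r^\beta$. We claim that the index is $-w(\alpha)$.

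Choose $\phi\in C_c^\infty(\mathbb R)$ with $\phi(0)=1$, and let $E_\epsilon=\phi(-\epsilon\Delta_{\Gamma_0})$. On mean-zero densities, $E_\epsilon$ has range in a finite-dimensional space $F$ of smooth mean-zero functions. It tends strongly to $I$ on $X$ and on $H$. By compactness and (P2),
$$\sum_mr^{m\alpha}\big\|(I-E_\epsilon)\widetilde K_m^*\big\|\to0$$
in the norms of both $\mathcal L(X)$ and $\mathfrak S_3(H)$. For small $\epsilon$, replacing $\kappa$ by $E_\epsilon\kappa$ thus changes neither the index nor $w(\alpha)$.

After this replacement, $\lambda-T$ preserves $\ell^p_\alpha(F)$ and acts as $\lambda$ on the quotient. By (A2), its index is minus the winding number of $\det\big((I-\lambda^{-1}E_\epsilon\kappa)|_F\big)$. This determinant differs from $\det_3$ by the exponential of a continuous function. The claim follows.

Reflection gives $w(d-\alpha)=-w(\alpha)$, and in particular $w(\alpha)=0$ if $\alpha=d/2$. For $\alpha<d/2$, the argument principle gives $w(\alpha)-w(d-\alpha)=2n_\alpha(\lambda)$. For $\alpha>d/2$ the sign is reversed. ∎

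**Lemma 4 (Nested kernels).** Consider two pairs $(s_i,p_i)$ such that either $0<\alpha_1<\alpha_2$, or $0<\alpha_1=\alpha_2$ and $p_1\le p_2$. For $\lambda\neq0$, let $\mathcal N_i$ be the kernel of $\lambda-T$ in the $i$-th space. Let $\mathcal N_i'$ be the kernel of its transpose in the dual space. Then $\mathcal N_1\subset\mathcal N_2$ and $\mathcal N_2'\subset\mathcal N_1'$.

*Proof.* By (P2), $T$ gains one derivative in the fibre and preserves the weighted summability. If $u\in\mathcal N_1$, then $u=\lambda^{-n}T^nu$ for all $n$. Hence
$$u\in\ell^{p_1}_{\alpha_1}(C^1(\Gamma_0))\subset\ell^{p_2}_{\alpha_2}(W^{s_2,p_2}(\Gamma_0)).$$
The same argument applies to the transpose, using $\ell^{p_2'}_{-\alpha_2}\subset\ell^{p_1'}_{-\alpha_1}$. ∎

**Theorem 5 (The spectrum).** Let $\alpha>0$.

1. On $W_0^{s,p}(\Gamma)$,
$$\sigma(\widetilde K^*_\Gamma)=\sigma_{\rm en}\cup\bigcup_{\beta\in I_\alpha}\Sigma_\beta .$$
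In particular, the spectrum depends only on $|\alpha-d/2|$ and increases with it.
2. If $\lambda\notin\Sigma_\alpha\cup\sigma_{\rm en}$, then $\lambda-\widetilde K^*_\Gamma$ is injective for $\alpha\le d/2$ and surjective for $\alpha\ge d/2$. Its remaining defect number is $n_\alpha(\lambda)$.
3. On $W^{s,p}(\Gamma)$,
$$\sigma(K^*_\Gamma)=\sigma(\widetilde K^*_\Gamma)\cup\{\tfrac12\},\qquad\sigma_{\rm ess}(K^*_\Gamma)=\Sigma_\alpha\cup\{\tfrac12\}.$$
For $\lambda\ne\frac12$, the kernels of $\lambda-K^*_\Gamma$ and $\lambda-\widetilde K_\Gamma^*$ coincide, and their cokernels are isomorphic.

*Proof.* Let $\lambda\in\Sigma_\beta$ with $\beta\in I_\alpha$. Either $\lambda\in\Sigma_\alpha$, or $n_\alpha(\lambda)>0$ and the index (1) is non-zero. In both cases $\lambda$ is in the spectrum.

Now suppose that $\lambda$ lies in none of these sets. Then $\lambda-T$ is Fredholm of index zero both in the given space and in the energy space. These two spaces can be ordered as in Lemma 4, so
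$$\dim\mathcal N_1\le\dim\mathcal N_2=\dim\mathcal N_2'\le\dim\mathcal N_1'=\dim\mathcal N_1 .$$
Thus $\lambda-T$ is invertible in one space if and only if it is invertible in the other. This proves part 1.

Part 2 follows from Lemma 4 and (1), because the kernel and cokernel in the energy space are trivial.

For part 3, split $W^{s,p}(\Gamma)=\operatorname{ran}P_0\oplus\ker P_0$. By Theorem 2, $K^*_\Gamma$ is upper triangular, with diagonal entries $\widetilde K^*_\Gamma$ and $\frac12I$. For $\lambda\ne\frac12$, the second diagonal entry of $\lambda-K^*_\Gamma$ is invertible. For $\lambda=\frac12$, the range has infinite codimension. ∎

The decomposition $W^{s,p}=W_0^{s,p}\oplus\ker(K^*_\Gamma-\frac12)$ assumed in [13] is therefore unnecessary. The triangular form shows that it does hold whenever $\frac12\notin\sigma(\widetilde K^*_\Gamma)$.

## 5. The spectral radius (main result 2)

Fix $r$ and $0<\alpha<d$. Let $R_d(\alpha)$ be the supremum, over all admissible $\Omega_0$, of the spectral radius of $K^*_\Gamma$ on $W^{s,p}(\Gamma)$. Put
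$$\ell(\lambda)=|\lambda-\tfrac12|+|\lambda+\tfrac12|\ \ge\ 2|\lambda|.$$

**Theorem 6.**

(a) If $d=2$, every $\lambda\in\sigma(K^*_\Gamma)$ satisfies $\ell(\lambda)\le1/\sin(\pi\alpha/2)$. Moreover,
$$R_2(\alpha)=\frac1{2\sin(\pi\alpha/2)}.$$

(b) If $d=3$, every $\lambda\in\sigma(K^*_\Gamma)$ satisfies
$$\ell(\lambda)^2\le1+\frac{2(3-2\alpha)^2}{\alpha^2(3-\alpha)^2}.$$

(c) $R_3(\alpha)=\frac12$ if $|\alpha-\frac32|\le2^{-3/2}$.

(d) $R_3(\alpha)>\frac12$ if $|\alpha-\frac32|\ge\frac12$.

On $L^2(\Gamma)$ the supremum is thus $1/\sqrt2$ in the plane, and it lies in $(1/2,\sqrt{3/8}\,]$ in space.

### 5.1 Floquet solutions

For $\lambda\notin[-\frac12,\frac12]$, write
$$k=\frac{2\lambda+1}{2\lambda-1}=e^{2(h+i\vartheta)},\qquad h\in\mathbb R,\quad|\vartheta|<\frac\pi2 .$$
Since $\ell(\lambda)=(1+|k|)/|k-1|$, we have
$$\ell(\lambda)=(1-B^2)^{-1/2},\qquad B:=\frac{\cos\vartheta}{\cosh h}.\tag{2}$$
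Let $\varepsilon=e^{h+i\vartheta}$ on $\bigcup_{j\in\mathbb Z}r^j\Omega_0$, and $\varepsilon=e^{-h-i\vartheta}$ elsewhere. Then $\operatorname{Re}\varepsilon=|\varepsilon|\cos\vartheta$. Consider the problem
$$\operatorname{div}(\varepsilon\nabla u)=0\ \text{ in }\mathbb R^d\setminus\{0\},\qquad \nabla u(rx)=z^{-1}\nabla u(x),\qquad|z|=r^\beta.\tag{3}$$

**Lemma 7.** If $\lambda\in\Sigma_\beta$ with $0<\beta<d/2$, then (3) has a non-constant locally Lipschitz solution for some $z$. Its flux through spheres centred at $0$ vanishes. If $\beta\neq1$, it can be normalised so that $u(rx)=rz^{-1}u(x)$.

Conversely, if $0<\beta<1$ and (3) has a non-constant solution in $H^1_{\rm loc}$, then $\lambda\in\Sigma_\beta$.

*Proof.* Let $S$ be the single layer potential of $\Gamma_0$. For $\psi\in H$, the field $\nabla S\psi$ is bounded near $0$ and is $O(|x|^{-d})$ at infinity. Since $r^d<|z|<1$, the series
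$$\nabla u_\psi(x)=\sum_{j\in\mathbb Z}z^{-j}(\nabla S\psi)(r^{-j}x)$$
converges locally away from $0$. It defines $u_\psi$ up to a constant and obeys the scaling in (3). On $\Gamma_0$, the jump relations give
$$\partial_\nu u_\psi|_\pm=(\pm\tfrac12+\kappa(z))\psi .$$
The transmission condition $\partial_\nu u_\psi|_+=k\,\partial_\nu u_\psi|_-$ is therefore equivalent to $\kappa(z)\psi=\lambda\psi$. Eigenvectors are smooth, so they give locally Lipschitz solutions.

The flux through $|x|=R$ is independent of $R$. Replacing $R$ by $rR$ multiplies it by $r^{d-1}/z\ne1$, so it is zero. The function $u(rx)-rz^{-1}u(x)$ is constant. If $z\ne r$, adding a constant to $u$ makes it vanish.

For the converse, let $\psi=(k-1)\partial_\nu u|_-$ be the jump of $\partial_\nu u$ on $\Gamma_0$. It has mean zero. The function $v=u-u_\psi$ is harmonic off $0$, and scaling gives $|\nabla v|\lesssim|x|^{-\beta}$. Since $\beta<1$, $v$ is bounded near $0$, so the singularity is removable. Since $\beta>0$, Liouville's theorem gives $\nabla v=0$. Hence $\psi\ne0$ and $\kappa(z)\psi=\lambda\psi$. ∎

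### 5.2 Upper bounds

The bounds in (a) and (b) increase with $|\alpha-d/2|$ and hold on $[-\frac12,\frac12]$. By Lemma 3 and Theorem 5, it suffices to take $\lambda\in\Sigma_\beta\setminus[-\frac12,\frac12]$ with $\beta<d/2$ and to prove the bounds with $\beta$ in place of $\alpha$. Let $u$ be given by Lemma 7, and use polar coordinates $x=\rho\omega$.

**The bound in (a).** Here $\beta<1$. The energy $\mathcal E(R)=\int_{|x|<R}|\varepsilon||\nabla u|^2$ is finite and positive, and $\mathcal E(rR)=r^{2(1-\beta)}\mathcal E(R)$.

Let $m_R$ be the $|\varepsilon|$-weighted mean of $u$ on $|x|=R$, and put $\gamma_0=\frac4\pi\arctan e^{-|h|}$. We integrate by parts. The origin contributes nothing, since $|u||\nabla u|\lesssim\rho^{1-2\beta}$. Because the flux vanishes, we may subtract $m_R$. Cauchy–Schwarz and (A3) then give, for almost every $R$,
$$\cos\vartheta\;\mathcal E(R)=\operatorname{Re}\int_{|x|=R}\varepsilon\,\partial_\rho u\,\overline{(u-m_R)}\le\frac{R}{2\gamma_0}\int_{|x|=R}|\varepsilon||\nabla u|^2=\frac{R\,\mathcal E'(R)}{2\gamma_0}.$$
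Integrating $\mathcal E'/\mathcal E$ over $(r,1)$ yields $1-\beta\ge\gamma_0\cos\vartheta$. Now $\sin(\pi\gamma_0/2)=1/\cosh h$, so concavity of the sine gives
$$B=\cos\vartheta\,\sin\frac{\pi\gamma_0}2\le\sin\frac{\pi\gamma_0\cos\vartheta}{2}\le\cos\frac{\pi\beta}2 .$$
By (2), $\ell(\lambda)\le1/\sin(\pi\beta/2)$.

**Proof of (b).** Put $E=\nabla u$ and $J=\varepsilon E$. We use the inner product of $L^2(\{r<\rho<1\},\rho^{2\beta-3}dx)$. Since $1+|\varepsilon|^2=2|\varepsilon|\cosh h$,
$$\operatorname{Re}\langle J,E\rangle=\tfrac B2\big(\|E\|^2+\|J\|^2\big)\ge B\|E\|\|J\|.\tag{4}$$

The spherical mean of $u$ contributes a radial gradient. This is orthogonal to the rest of $E$, and it is orthogonal to $J$ because the flux vanishes. Expand the rest of $u$ in the functions $\rho^\zeta Y(\omega)$. Here $r^{1-\zeta}=z$, so $\operatorname{Re}\zeta=1-\beta$, and $Y$ runs over orthonormal spherical harmonics with eigenvalues $\Lambda\ge2$.

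The planes spanned by $\rho^{\zeta-1}Y\omega$ and $\rho^{\zeta-1}\nabla_\omega Y$ are mutually orthogonal. Since $\operatorname{div}J=0$, the projections of $E$ and $J$ on such a plane are multiples of
$$\rho^{\zeta-1}(\zeta Y\omega+\nabla_\omega Y)\qquad\text{and}\qquad\rho^{\zeta-1}\Big(Y\omega+\frac{\zeta+1}{\Lambda}\nabla_\omega Y\Big),$$
respectively. The squared cosine of the angle between these fields is
$$\frac{(3-2\beta)^2\Lambda}{(\Lambda+|\zeta|^2)(\Lambda+|\zeta+1|^2)}\le\frac{(3-2\beta)^2\Lambda}{(\Lambda+(1-\beta)^2)(\Lambda+(2-\beta)^2)} .$$
The right side decreases for $\Lambda\ge2$, since $|(1-\beta)(2-\beta)|\le2$. Cauchy–Schwarz and (4) therefore give
$$B^2\le\frac{2(3-2\beta)^2}{\beta^2(3-\beta)^2+2(3-2\beta)^2}.$$
Now apply (2).

**Proof of (c).** The following computation is a weighted version of the $L^p$-dissipativity calculation of Cialdea and Maz'ya [3]. Suppose that $\gamma=\frac32-\beta\in(0,\frac12)$, and normalise $u$ as in Lemma 7.

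Let $\mathcal G\asymp|x|^{-1}$ be the Green function of $-\operatorname{div}(|\varepsilon|\nabla)$ in $\mathbb R^3$ with pole at $0$ [11]. By uniqueness, $\mathcal G(rx)=r^{-1}\mathcal G(x)$. Put
$$w=\mathcal G^{\gamma-1/2}u,\qquad V=\nabla\log\mathcal G,\qquad P=\bar w\,\nabla w\cdot V,\qquad Q=|\nabla w|^2+(\tfrac14-\gamma^2)|w|^2|V|^2 .$$
The fields $\varepsilon\mathcal G^{2\gamma}\bar u\nabla u$ and $|\varepsilon||w|^2\nabla\mathcal G$ are multiplied by $r^{-2}$ under $x\mapsto rx$. Their divergences thus integrate to zero over $r<\rho<1$, which gives
$$\int\varepsilon\,\mathcal G\,(Q+\operatorname{Re}P+2i\gamma\operatorname{Im}P)=0,\qquad\int|\varepsilon|\,\mathcal G\operatorname{Re}P=0 .$$
Taking real parts, we obtain
$$\cos\vartheta\int|\varepsilon|\mathcal GQ\le2\gamma|\sin\vartheta|\int|\varepsilon|\mathcal G|P| .$$
We have $Q\ge2(\frac14-\gamma^2)^{1/2}|P|$, and $Q\not\equiv0$ because $u$ is non-constant. Hence $(\frac14-\gamma^2)^{1/2}\cos\vartheta\le\gamma|\sin\vartheta|$, that is, $\cos\vartheta\le2\gamma$.

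If $|\lambda|>\frac12$, then $\operatorname{Re}k>0$. This means $|\vartheta|<\pi/4$, and so $\gamma>2^{-3/2}$. Since $\frac12$ always belongs to $\sigma(K_\Gamma^*)$, part (c) follows.

### 5.3 Lower bounds

**Lemma 8 (Realisation by chains).** Let $k>1$ and $\lambda=(k+1)/(2(k-1))$. Let $A(rx)=A(x)$ be a real symmetric matrix field. Assume that on $\mathcal S=\{r<|x|<1\}$ it is an H-limit of conductivities $1+(k-1)\chi_{O_n}$, with $O_n$ measurable.

Suppose that $\operatorname{div}(A\nabla u)=0$ has a solution $u\ne0$ in $H^1_{\rm loc}(\mathbb R^d\setminus\{0\})$ with $u(rx)=r^{\zeta_0}u(x)$, where $0<\zeta_0<1$. Then there are chains for which $\lambda\in\Sigma_{\beta_n}$, with $\beta_n\to1-\zeta_0$.

*Proof.* Approximate $O_n$ in measure by finitely many balls, join them by thin tubes, and smooth the result. By (A4), we may thus assume that $O_n\Subset\mathcal S$ is smooth and connected. It is then an admissible reference domain. The dilation-periodic extensions $A_n$ of the conductivities H-converge locally to $A$.

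On the compact manifold $M=(\mathbb R^d\setminus\{0\})/(x\sim rx)$, define $L(\zeta):H^1(M)\to H^{-1}(M)$ by
$$L(\zeta)w=|x|^{2-\zeta}\operatorname{div}\big(A\nabla(|x|^\zeta w)\big).$$
Define $L_n$ in the same way from $A_n$. These are holomorphic Fredholm families of index zero. Locally uniformly in $\zeta$, and uniformly in $n$,
$$\|w\|_{H^1}\le C\big(\|L_n(\zeta)w\|_{H^{-1}}+\|w\|_{L^2}\big).\tag{5}$$
By (A4), they also have the following property:

$(*)$ If $\zeta_n\to\zeta$, $w_n\rightharpoonup w$ in $H^1$, and $L_n(\zeta_n)w_n\to f$ in $H^{-1}$, then $L(\zeta)w=f$.

Suppose that $\operatorname{Re}\zeta=1-d/2$ and $r^\zeta\ne1$. For $w\in\ker L(\zeta)$, integration by parts over a period shows that $|x|^\zeta w$ is constant, and hence zero. So $L(\zeta)$ is invertible at such points. By the analytic Fredholm theorem, $\zeta_0$ is an isolated point of non-invertibility.

Take a small closed disc $D$ about $\zeta_0$, with $L$ invertible on $\partial D$. For large $n$, the inverses $L_n^{-1}$ exist and are uniformly bounded on $\partial D$. Otherwise (5), Rellich's theorem and $(*)$ would produce a null vector of $L$ on $\partial D$.

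If infinitely many $L_n$ were invertible throughout $D$, the maximum principle would bound $L_n(\zeta_0)^{-1}$ along this subsequence. By $(*)$, $L(\zeta_0)$ would then be surjective, hence invertible, which is false.

Shrinking $D$, we find $\zeta_n\to\zeta_0$ with $\ker L_n(\zeta_n)\ne\{0\}$. The converse in Lemma 7 applies with $z=r^{1-\zeta_n}$. ∎

**Sharpness in (a).** The case $\alpha=1$ is immediate, so by symmetry let $\alpha<1$. Take $0<\zeta_0<1-\alpha$ and $k=\cot^2(\pi\zeta_0/4)$.

We use the classical checkerboard. In terms of the polar angle $\phi$, let $A=k$ on the sectors $|\phi|<\pi/4$ and $|\phi-\pi|<\pi/4$, and let $A=1$ elsewhere. Define $Y$ by $Y(\phi+\pi)=-Y(\phi)$ and
$$Y(\phi)=\begin{cases}\cos\zeta_0\phi,&|\phi|\le\pi/4,\\ \sqrt k\,\sin\zeta_0(\frac\pi2-\phi),&\pi/4\le\phi\le3\pi/4.\end{cases}$$
Both $Y$ and $AY'$ are continuous, so $\rho^{\zeta_0}Y$ is a solution. By Lemma 8 and Theorem 5,
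$$\lambda=\frac{k+1}{2(k-1)}=\frac1{2\cos(\pi\zeta_0/2)}$$
belongs to $\sigma(\widetilde K^*_\Gamma)$ for some chain. Letting $\zeta_0\uparrow1-\alpha$ completes the proof of (a).

**Proof of (d).** By Theorem 5 it suffices to treat $\alpha=1$. Suppose that $R_3(1)=\frac12$. For an arbitrary chain and $|\lambda|>\frac12$, put
$$g(\lambda)=\max\big(\{\tfrac12\}\cup\{\beta\in[\tfrac12,\tfrac32]:\lambda\in\Sigma_\beta\}\big).$$
Theorem 5 gives $g\le1$, and (b) gives $g=\frac12$ for $|\lambda|\ge2$.

We claim that $g$ is subharmonic. Fix $\lambda_0$ with $|\lambda_0|>\frac12$. The function $\Delta_{\lambda_0}$ has no zeros on $|z|=r^{3/2}$, so its zeros are discrete. Choose $\beta_0\in(0,\frac12)$ with $\lambda_0\notin\Sigma_{\beta_0}$. For $\lambda$ near $\lambda_0$, the zeros of $\Delta_\lambda$ in $r^{3/2}<|z|<r^{\beta_0}$ are the roots of a monic polynomial with coefficients holomorphic in $\lambda$. The largest value of $\log|1/z|$ among these roots is the logarithm of the spectral radius of a holomorphic matrix function. It is therefore subharmonic [14], and the claim follows.

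The maximum principle on $\frac12<|\lambda|<2$ now gives
$$g(\lambda)\le1-\frac{\log|2\lambda|}{2\log4}.$$
For $k\ge2$ and $\lambda=(k+1)/(2(k-1))$, we have $\log(2\lambda)\ge2/k$. Hence, for every chain,
$$g(\lambda)\le1-\frac1{k\log4}.\tag{6}$$

Take Guerra's field $A$ from (A5), with large ellipticity constant $K$, and put $k=16K^2$. Then $4\le4KA\le k/4$. By (A4), Lemma 8 applies to $4KA$ with an exponent $\zeta_0\le e^{-cK}$. Inequality (6) forces $\zeta_0\ge1/(16K^2\log4)$, which is impossible for large $K$. This completes the proof of Theorem 6. ∎

## 6. Asymptotics for large finite chains (main result 3)

Let $\lambda_j^{(N)}$ and $\mu_j(\theta)$ be the non-zero eigenvalues of $\widetilde K^*_{\Gamma^{(N)}}$ and $\hat\kappa(\theta)$, counted with multiplicity. Let
$$\mathcal F=\{\lambda\ne0:\Delta_\lambda\equiv0\}$$
be the set of flat bands. It is a discrete subset of $\mathbb R\setminus\{0\}$.

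The counting formula in [13] assumes that each endpoint of the window is an eigenvalue of $\hat\kappa(\theta)$ only for a null set of $\theta$. By analyticity, this says exactly that the endpoints avoid $\mathcal F$.

**Theorem 9 (Bounded remainder).** Let $\mathcal I\subset\mathbb R\setminus(\mathcal F\cup\{0\})$ be compact. There is a constant $C$ such that, for all $N\ge1$ and all $a\le b$ in $\mathcal I$ with $0\notin[a,b]$,
$$\Big|\#\{j:\lambda_j^{(N)}\in[a,b]\}-\frac N{2\pi}\int_{-\pi}^\pi\#\{j:\mu_j(\theta)\in[a,b]\}\,d\theta\Big|\le C .$$

The first term is an integer. The error therefore cannot be $o(1)$ unless the phase average is an integer too.

*Proof.* It suffices to count the eigenvalues greater than $\lambda$, uniformly for $\lambda$ near a fixed positive $\lambda_0\notin\mathcal F$. One-sided limits in $\lambda$ then give closed windows, and replacing $\kappa$ by $-\kappa$ gives negative ones. Constants below do not depend on $N$, $\lambda$ or the parameter $\eta$ of Step 3.

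**Step 1: a scalar minorant.** Choose $0<\delta<\frac18$ such that $\Delta_{\lambda_0}(q\xi)\neq0$ on the boundary of the annulus $q^\delta\le|\xi|\le q^{-\delta}$. For nearby $\lambda$, the function $\Delta_\lambda(q\xi)$ has a fixed number $m$ of zeros in this annulus. Let $p_\lambda$ be the monic polynomial with these zeros.

By the maximum principle, $p_\lambda(\xi)/\Delta_\lambda(q\xi)$ is uniformly bounded on the annulus. Then (A1) gives
$$|p_\lambda(e^{i\theta})|\,\|v\|\le C\|(\lambda-\hat\kappa(\theta))v\|,\qquad v\in H.\tag{7}$$

**Step 2: a weighted estimate.** Identify $H^N$, with its $\ell^2$ norm, with the $N$-periodic sequences. For a symbol $g$, define the circulant $(\mathsf C(g)u)_j=\sum_{i\in\mathbb Z}g_{j-i}u_i$. Put
$$\langle j\rangle=\operatorname{dist}(j,N\mathbb Z),\qquad\|u\|_*=\max_jq^{\langle j\rangle/4}\|u_j\|,\qquad f=(\lambda-\mathsf C(\hat\kappa))u .$$
Let $(Uu)_j=u_{j-1}$. By (7) and Parseval's identity, $\|p_\lambda(U)u\|\le C\|f\|$.

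Regard $p_\lambda(U)u$ as the forcing term in a recurrence of order $m$. The powers of its companion matrix are $O(q^{-|n|/6})$ for $n\in\mathbb Z$, since the roots lie in the annulus of Step 1. Solving forwards and backwards from $u_0,\dots,u_{m-1}$ gives
$$\|u\|_*\le C\Big(\|f\|+\sum_{0\le i<m}\|u_i\|\Big).\tag{8}$$

**Step 3: a subspace of bounded codimension.** For an integer $L$ and a finite-rank orthogonal projection $\Pi$ on $H$, set
$$e_n=\begin{cases}\|\kappa_n(I-\Pi)\|+\|t_n(I-\Pi)\|,&|n|\le L,\\ \|\kappa_n\|+\|t_n\|,&|n|>L,\end{cases}$$
omitting the term with $t_0$. Given $\eta>0$, the decay and compactness in (P4) let us choose $L$ and $\Pi$ so that $\sum_nq^{-|n|/2}e_n\le\eta$. The subspace
$$\mathcal V=\{u:\Pi u_i=0\text{ whenever }\langle i\rangle\le L+m\}$$
has codimension at most $D=(2L+2m+1)\operatorname{rank}\Pi$.

Let $u\in\mathcal V$ and $0\le i<m$. The identity $\lambda u_i=f_i+\sum_n\kappa_nu_{i-n}$ gives $\|u_i\|\le C(\|f\|+\eta\|u\|_*)$. For small $\eta$, (8) therefore yields
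$$\|u\|_*\le C\|f\|,\qquad u\in\mathcal V.\tag{9}$$

**Step 4: comparison with the circulant.** Put $\mathsf R(g)=\mathsf C(g)-T_N(g)$. For $0\le j<N$,
$$(\mathsf R(g)u)_j=\sum_{i\notin[0,N)}g_{j-i}u_i .$$
In this sum, $j\neq i$ and $|j-i|\ge\langle j\rangle+\langle i\rangle$. Hence, for $u\in\mathcal V$ and $g\in\{\tau,\hat\kappa\}$,
$$\|(\mathsf R(g)u)_j\|\le\eta\,q^{\langle j\rangle/2}\|u\|_*,\qquad\|(T_N(\tau)u)_j\|\le Cq^{-\langle j\rangle/4}\|u\|_* .\tag{10}$$

By (P4), the operators
$$\mathcal M=T_N(\tau)(\lambda-T_N(\hat\kappa)),\qquad\mathcal C=\mathsf C(\tau)(\lambda-\mathsf C(\hat\kappa))$$
are self-adjoint, and so is $\mathsf R(\tau)$. We have
$$\langle(\mathcal C-\mathcal M)u,u\rangle=\langle f,\mathsf R(\tau)u\rangle-\langle\mathsf R(\hat\kappa)u,T_N(\tau)u\rangle .$$
For $u\in\mathcal V$, estimates (9) and (10) bound the modulus of this expression by $C\eta\|f\|^2$. Also $\|f\|^2\le C\|\mathcal Cu\|^2\le C\langle|\mathcal C|u,u\rangle$. Fixing $\eta$ small enough, we obtain
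$$|\langle(\mathcal C-\mathcal M)u,u\rangle|\le\tfrac12\langle|\mathcal C|u,u\rangle,\qquad u\in\mathcal V .$$

Thus $\mathcal M$ is negative definite on the intersection of $\mathcal V$ with the negative spectral subspace of $\mathcal C$. It is non-negative on the intersection of $\mathcal V$ with the complementary spectral subspace. The negative indices of $\mathcal M$ and $\mathcal C$ therefore differ by at most $D$.

By (P4), these indices are $\#\{j:\lambda^{(N)}_j>\lambda\}$ and $\sum_{l=0}^{N-1}n(2\pi l/N)$, where $n(\theta)=\#\{j:\mu_j(\theta)>\lambda\}$. The function $n$ is uniformly bounded, by the $\mathfrak S_3$ bound on $\hat\kappa$. It is locally constant away from at most $m$ points. Its sum over the grid thus differs from $\frac N{2\pi}\int_{-\pi}^\pi n$ by $O(1)$. ∎

## 7. Concluding remarks

Theorems 2 and 5 identify the spectrum throughout the range of boundedness, and Theorem 6 settles the extremal spectral radius in the plane. In three dimensions we have found $R_3(\alpha)$ exactly only for $|\alpha-\frac32|\le2^{-3/2}$, and we do not claim that the ellipse in Theorem 6(b) is optimal. The value of $|\alpha-\frac32|$ beyond which $R_3$ exceeds $\frac12$ lies in $[2^{-3/2},\frac12]$ and remains to be determined. We also do not know whether flat bands other than $-\frac12$ can occur.

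## Appendix. Quoted results

**(A1) Regularised determinants** [5, XI.9]. For $A\in\mathfrak S_3$ with eigenvalues $\mu_j$,
$${\det}_3(I+A)=\prod_j(1+\mu_j)e^{-\mu_j+\mu_j^2/2}.$$
This function is holomorphic in $A$ and vanishes exactly when $I+A$ is not invertible. The quantity $|\det_3(I+A)|\,\|(I+A)^{-1}\|$ is bounded on bounded subsets of $\mathfrak S_3$.

**(A2) Matrix Toeplitz operators** [7]. A Toeplitz operator on $\ell^p(\mathbb N,\mathbb C^n)$ with an invertible symbol in the Wiener algebra is Fredholm. Its index is minus the winding number of the determinant of the symbol.

**(A3) The Piccinini–Spagnolo inequality** [12]. Let $a>0$ be measurable on the circle, with $\sup a\le L\inf a$. If $w\in H^1$ and $\int aw=0$, then
$$\int a|w|^2\le\Big(\frac4\pi\arctan L^{-1/2}\Big)^{-2}\int a|w'|^2 .$$
The complex case follows by separating real and imaginary parts.

**(A4) H-convergence** [1, Chapters 1–2]. H-convergence of uniformly elliptic coefficients is local. The limit is unchanged by uniformly elliptic modifications on sets whose measure tends to zero. If $A_n$ H-converges to $A$, $u_n\rightharpoonup u$ in $H^1_{\rm loc}$, and $\operatorname{div}(A_n\nabla u_n)$ converges in $H^{-1}_{\rm loc}$, then $A_n\nabla u_n\rightharpoonup A\nabla u$.

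Let $d=3$, $m_-=2k/(k+1)$ and $m_+=(k+1)/2$. By the Murat–Tartar and Lurie–Cherkaev theorem, a measurable symmetric field is an H-limit of $\{1,k\}$-valued conductivities if, almost everywhere, its eigenvalues $a_i$ lie in $[m_-,m_+]$ and satisfy
$$\sum_i\frac1{a_i-1}\le\frac1{m_--1}+\frac2{m_+-1},\qquad\sum_i\frac1{k-a_i}\le\frac1{k-m_-}+\frac2{k-m_+}.$$
These conditions hold when $4\le a_i\le k/4$. Indeed, the left sides are then at most $1$ and $4/k$, and the right sides exceed those values.

**(A5) Guerra's example** [8, Theorem 1.1 and its proof]. There is $c>0$ with the following property. For all large $K$ there is a measurable symmetric field $A$ on $\mathbb R^3$, homogeneous of degree zero, with $K^{-1}\le A\le K$, such that $\operatorname{div}(A\nabla u)=0$ has a non-zero solution homogeneous of degree $\zeta_0\in(0,e^{-cK}]$.

For general background on the operator theory, see [6].
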